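# Alternate Heegaard genus $q$ allows distance $2q-1$ and no more

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $Q$ be Heegaard surfaces of genus at least two in a compact orientable 3-manifold. Unless $Q$ comes from $P$ by isotopy, stabilization and boundary stabilization, $d(P)\le 2\,\mathrm{genus}(Q)-1$. There is a corresponding bound for bicompressible, weakly incompressible surfaces.

The bound is attained for every pair of genera: given $p,q\ge2$, some closed hyperbolic 3-manifold has non-isotopic Heegaard surfaces of genus $p$ and $q$ whose distances are $2q-1$ and $2p-1$.

## 1 Introduction

Let a closed connected surface $P$ separate a compact orientable 3-manifold $M$ into $A$ and $B$. Write $\mathcal U$ and $\mathcal V$ for the sets of *meridians* of $A$ and $B$, that is, the essential curves in $P$ bounding disks on those sides. When both sets are nonempty, $P$ is *bicompressible*, and its *distance* $d(P)$ is the distance from $\mathcal U$ to $\mathcal V$ in the curve complex (Hempel [He]). It is *weakly incompressible* if $d(P)\ge2$.

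How large can $d(P)$ be when $M$ contains a second such surface $Q$? Scharlemann and Tomova [ST, Theorem 4.3] proved that $d(P)\le 2-\chi(Q)=2\,\mathrm{genus}(Q)$, unless the surfaces are isotopic or can be moved well apart. Li [Li] and Johnson [J1] gave other proofs, and Ido [Id] gave an estimate depending on a Reeb graph.

In the opposite direction, for each $p\ge2$ and even $d\ge4$, Johnson [J2] built a genus $p$, distance $d$ splitting with an alternate splitting of genus $d/2+p-1$. His alternate splittings have distance two. He asked whether the Scharlemann–Tomova bound is sharp, and whether a manifold can have two distinct splittings both of distance greater than three. For two genus two splittings of a closed manifold the largest possible distance is known to be three, by Berge [Be] and Berge–Scharlemann [BeS].

We find the exact bound for all genera.

**Corollary 4.4.** *Let $P$ and $Q$ be Heegaard surfaces of genus at least two for a compact orientable 3-manifold, with $P$ bicompressible. Either*
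$$d(P)\le 2\,\mathrm{genus}(Q)-1,$$
*or $Q$ is obtained from $P$ by isotopy, stabilizations and boundary stabilizations.*

Theorem 4.3 gives the same improvement for surfaces that need not be Heegaard surfaces. No further improvement is possible, even if the genus of $P$ is taken into account:

**Theorem 6.4.** *For all $p,q\ge2$ there is a closed hyperbolic 3-manifold with Heegaard surfaces $P$ of genus $p$ and $Q$ of genus $q$, not related by any homeomorphism of the manifold, such that*
$$d(P)=2q-1\quad\text{and}\quad d(Q)=2p-1.$$

This answers both of Johnson's questions. It also shows that a splitting of arbitrarily high distance can be arbitrarily far from minimal genus. The exact thresholds are these.

**Corollary.** *Let $P$ be a genus $g$ Heegaard surface of a closed orientable 3-manifold.*

- *If $g\ge2$ and $d(P)\ge 2g$, then up to isotopy $P$ is the only Heegaard surface of genus at most $g$.*
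- *If $g\ge3$ and $d(P)\ge 2g-2$, then $P$ has minimal genus.*

*Neither threshold can be lowered for any such $g$.*

*Proof.* Stabilize a competing surface to genus $g$, respectively $g-1$, and apply Corollary 4.4, noting that $P$ is not stabilized. For the last statement take $(p,q)=(g,g)$ and $(g,g-1)$ in Theorem 6.4. ∎

The upper bound starts from Johnson's dichotomy between spanning and splitting sweep-outs [J1], and from the saddle count of Bachman–Schleimer [BaS] and Li [Li]. The new step is to study the case of equality at all heights of the sweep-out at once.

The examples also draw on earlier ideas. Jang, Kobayashi, Ozawa and Takao [JKOT] obtain two bridge spheres by reading one diagram in perpendicular directions. Berge and Scharlemann [BeS] obtain two splittings by surgery on curves lying in a Heegaard surface. Johnson and Moriah [JM] compute distances of highly twisted plats. We iterate Behrstock's inequality along a chain of curves, as in Clay–Leininger–Mangahas [CLM].

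## 2 Preliminaries

All 3-manifolds are compact and orientable. Call a surface *admissible* if it is closed, connected, separating, of genus at least two, bicompressible and weakly incompressible.

**Proposition 2.1** (Haken; Casson–Gordon [CG]). *A manifold with an admissible Heegaard surface is irreducible and has incompressible boundary.*

Let $P$ be admissible in an irreducible manifold $M=A\cup_PB$. Compressing $P$ maximally to each side and filling spheres gives compression bodies $A_-\subset A$ and $B_-\subset B$. The boundary of $A_-\cup B_-$ is incompressible in $M$ and contains no spheres; see [ST, Section 3] or [Li, Section 2]. For a second admissible surface $Q$, with sides $X$ and $Y$, define $X_-$ and $Y_-$ likewise. The surfaces are *well-separated* if $A_-\cup B_-$ can be isotoped off $X_-\cup Y_-$.

**Theorem 2.2** (Hartshorn [Ha]; in this form [Li, Theorem 1.1]). *Let $P$ be admissible and $F$ a closed connected orientable incompressible surface in an irreducible manifold. Then $d(P)\le2\,\mathrm{genus}(F)$, or $P$ can be isotoped off $F$.*

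Two essential curves *cross* if they cannot be isotoped apart. For multicurves $x,y$ crossing a curve $c$, let $d_c(x,y)$ be the diameter of the union of their projections to the annular complex of $c$ [MM]. It satisfies the triangle inequality, and it is bounded above in terms of the intersection number of $x$ and $y$ alone. Let $D_c$ denote the Dehn twist along $c$.

**Proposition 2.3.** *For a closed surface of genus at least two there is $\kappa>0$ with the following properties, whenever the terms are defined.*

1. *If $x$ and $y$ are disjoint, then $d_c(x,y)\le\kappa$* [MM].
2. *$d_c(x,D_c^nx)\ge|n|-\kappa$. If $c'$ is disjoint from $c$ and not isotopic to it, then $d_c(x,D_{c'}^nx)\le\kappa$* [MM].
3. *If $c$ crosses $c'$, then $\min\{d_c(x,c'),d_{c'}(x,c)\}\le\kappa$* [Beh, Theorem 4.3].
4. *If the surface bounds a handlebody all of whose meridians cross $c$, then $d_c(u,u')\le\kappa$ for any two of these meridians* [MS, Theorem 10.1].

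A *disk surgery* on a surface is a surgery along an embedded disk that meets the surface exactly in its boundary. That boundary may be inessential.

**Lemma 2.4.** *Let $Q$ be an admissible Heegaard surface, $M=X\cup_QY$. If a sequence of disk surgeries on $Q$ produces a surface with an admissible component $F$, then $F$ is isotopic to $Q$.*

*Proof.* Call a surface a *remnant* if it is isotopic to a non-sphere component $R$ of the result of compressing $Q$ along a nonempty family of disjoint essential disks on one side, say in $X$. Then $R$ is the positive boundary of a compression body $X_R\subset X$, and the closure of $X-X_R$ is a compression body in which $Q$ compresses. So $Q$ is an admissible Heegaard surface for the closure of $M-X_R$. By Proposition 2.1, that manifold is irreducible and $R$ is incompressible in it. In particular, no remnant is bicompressible.

Both sides of $Q$, or of a remnant, are irreducible. An inessential surgery on such a surface therefore yields a sphere and an isotopic copy. An essential surgery on $Q$ yields remnants. An essential surgery on $R$ uses a disk in $X_R$, which can be slid off the scars of the earlier compressions, so its non-sphere components are again remnants.

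Now follow the component that eventually becomes $F$, ignoring the others. If any surgery on it were essential, $F$ would be a remnant. ∎

## 3 Pairs of sweep-outs and the subsurfaces they determine

Until Theorem 4.3, $P$ is an admissible surface of genus $p$ and $Q$ is an admissible **Heegaard** surface of genus $q$ in $M$.

Choose sweep-outs $f\colon A_-\cup B_-\to[0,1]$ and $h\colon M\to[0,1]$. The first runs from a spine of $A_-$ to a spine of $B_-$, and the second from a spine of $X$ to a spine of $Y$. Their levels are $P_t$ and $Q_s$, and we put $X_s=h^{-1}[0,s]$. Each $P_t$ is identified with $P$ by the product structure.

The *graphic* is the set of $(t,s)$ for which $P_t$ and $Q_s$ are tangent. We draw $t$ horizontally. After a perturbation the graphic has the following standard properties [RS, KS, J1]. It is a finite graph whose edges represent single center or saddle tangencies. Its interior vertices are crossings or cusps, and no horizontal line contains two of them. It has no horizontal or vertical tangents, since at a tangency $dh$ is a nonzero multiple of $df$. Points off the graphic are *regular*.

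At a regular point, let $C(t,s)$ be the union of the curves of $P_t\cap Q_s$ that are essential in $P$. Let $E(t,s)\subset P$ be the subsurface bounded by $C(t,s)$ that agrees with $P_t\cap X_s$ outside the disks bounded by the inessential curves. Put
$$r(t,s)=-\chi(E(t,s)).$$
Then
$$0\le r\le 2p-2,\qquad r\equiv|C|\pmod 2.\tag{1}$$

Let $Z(t,s)$ be obtained from $E(t,s)$ by cancelling adjacent parallel boundary curves in pairs, each time adding or deleting the annulus between them. Its boundary has one curve for each isotopy class that occurs an odd number of times in $C$. Every non-annular component of $P-C$ stays on its original side. So $Z$ is well defined up to isotopy, and $\chi(Z)=-r$.

At a saddle edge, the saddle of $h|P_t$ lies in a pair of pants $\Pi\subset P$ bounded by nearby level curves. These are the three curves created or destroyed on crossing the edge. Call the edge *essential* if all three are essential in $P$.

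**Lemma 3.1.** *Across an edge that is not essential, $Z$ and $r$ are unchanged. Across an essential edge, $r$ changes by one. Up to isotopy, $\Pi$ lies in $Z$ on the side where $r$ is larger, and in $P-Z$ on the other side.*

*Proof.* A center affects only inessential curves. Suppose some boundary curve of $\Pi$ is inessential. Then either $\Pi$ lies in a disk, or capping off that curve makes $\Pi$ an annulus. In both cases $E$ changes at most by adding or deleting an annulus. Across an essential edge, $E$ gains or loses $\Pi$. Since $\chi(\Pi)=-1$, on each side of the edge $\Pi$ lies in a non-annular component of $P-C$. ∎

Call a regular point *low* if $E=\emptyset$ and *high* if $E=P$. These are Johnson's two kinds of labelled region [J1]. Regular points directly below a low point are low, and those directly above a high point are high. An essential edge has $C\ne\emptyset$ on both sides, so:

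(2) *One edge away from a low region, $r=0$; two edges away, $r\le1$. The same holds for high regions, with $2p-2-r$ in place of $r$.*

**Lemma 3.2.** *There is an interval $J=[t_-,t_+]\subset(0,1)$, possibly a point, such that:*

- *for $t\in J$, no curve of any $C(t,s)$ is in $\mathcal U\cup\mathcal V$;*
- *each curve of any $C(t_-,s)$ is within distance one of $\mathcal U$, and each curve of any $C(t_+,s)$ is within distance one of $\mathcal V$.*

*Proof.* Let $I_A$ be the set of $t$ for which $h|P_t$ has a nonsingular level curve in $\mathcal U$, and define $I_B$ using $\mathcal V$. Both sets are open. They are disjoint because $P$ is weakly incompressible. For $t$ near $0$, a meridian of an edge of the spine is a level curve, so $t\in I_A$. Likewise $t\in I_B$ for $t$ near $1$.

Put $t_+=\inf I_B$ and $t_-=\sup(I_A\cap(0,t_+])$. Then $J$ misses $I_A\cup I_B$. If $(t_-,s)$ is regular, its region contains a point $(t,s)$ with $t\in I_A$, and distinct level curves of $h|P_t$ are disjoint. The same reasoning applies at $t_+$. ∎

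Let $\sigma_-$ be the supremum of the heights of low points in $J\times(0,1)$, and $\sigma_+$ the infimum of the heights of high points there. Thin neighborhoods of the spines of $X$ and $Y$ meet a given $P_t$ inside disks, so $\sigma_->0$ and $\sigma_+<1$.

**Lemma 3.3.** *If $\sigma_-\ge\sigma_+$, then $P$ and $Q$ are isotopic.*

*Proof.* Choose $\sigma\in[\sigma_+,\sigma_-]\cap(0,1)$. There are a limit $(t,\sigma)$ of low points and a limit $(t',\sigma)$ of high points. Any two regions incident to one point are at most two edges apart, so (2) shows that $t\ne t'$.

Choose a low point $(t_1,s_1)$ and a high point $(t_2,s_2)$ very close to these limits. Using fixed disjoint bump functions near $P_t$ and $P_{t'}$, perturb $Q_\sigma$ to an isotopic surface that agrees with $Q_{s_i}$ near $P_{t_i}$ for $i=1,2$. This surface meets each $P_{t_i}$ in curves inessential in $P_{t_i}$. An arc across the product $W$ between these two levels, with ends outside the disks that the curves bound, meets the surface an odd number of times.

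Do disk surgeries along innermost disks in the $P_{t_i}$ until the surface misses both. Then compress it as far as possible in $W$. The parity is unchanged, so some incompressible component separates the ends of $W$. That component is isotopic to $P$ [Wa, Corollary 3.2], and Lemma 2.4 applies. ∎

## 4 How the subsurfaces change with height

Call $s\in(\sigma_-,\sigma_+)$ *generic* if $J\times\{s\}$ contains no vertex and has regular endpoints. All but finitely many $s$ in this interval are generic.

**Lemma 4.1.** *Suppose $d(P)\ge2q$ and $s$ is generic. Then $r(t_-,s)$ is even, and $J\times\{s\}$ crosses exactly $2q-2$ essential edges. The changes in $r$ at these edges alternate in sign.*

*Proof.* Choose regular levels $t_-=u_0<\dots<u_m=t_+$ with at most one tangency with $Q_s$ between consecutive levels. Each $C(u_i,s)$ is nonempty. Remove the inessential curves in all the $P_{u_i}$ by disk surgeries on $Q_s$, and discard the components that miss all these levels. Call the result $\widehat Q$. The genera of its components sum to at most $q$.

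The levels cut $\widehat Q$ into *inner* pieces, lying between consecutive levels, and *outer* pieces. No outer piece is a disk, by Lemma 3.2. An inner piece is either an annulus whose ends are isotopic in $P$, or a pair of pants. The pants correspond to the essential edges crossed, and their boundary curves are isotopic to those of the associated $\Pi\subset P$. A component of $\widehat Q$ of genus $g$ thus contains at most $2g-2$ inner pants.

Any two consecutive levels are joined by an inner piece. Indeed, between them $Q_s$ consists of vertical annuli and at most one other component. If no vertical annulus has essential boundary, that other component contains all the essential curves of both levels.

It follows that there are distinct components $\widehat Q_1,\dots,\widehat Q_k$, of genera $g_1,\dots,g_k$, such that the first meets $P_{t_-}$, the last meets $P_{t_+}$, and consecutive ones meet a common level $P_{u_i}$. Walk through them from a curve at $t_-$ to a curve at $t_+$, using no piece twice and making $k-1$ jumps within levels. Keep only the part of the walk from its last visit to $t_-$ until its next visit to $t_+$. This part uses no outer piece.

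In the curve complex of $P$, an annulus costs nothing, while a jump or a pair of pants costs at most one. If $n$ pants are used, Lemma 3.2 gives
$$2q\le d(P)\le 2+(k-1)+n\le k+1+\sum_{j=1}^k(2g_j-2)\le 2q+1-k.$$
Hence $k=1$, $g_1=q$ and $n=2q-2$. Since $\widehat Q$ has no sphere components, it is connected. All its inner pants are used, and all its outer pieces are annuli. In particular $C(t_-,s)$ bounds a union of annuli, so $r(t_-,s)$ is even by (1).

The walk gives curves $c_0,\dots,c_n$ with $c_{j-1},c_j\subset\partial\Pi_j$, where the pants are numbered in the order of use. If $\Pi_j$ and $\Pi_{j'}$ could be isotoped apart for some $j<j'$, then $c_{j-1}$ and $c_{j'}$ would be disjoint, giving $d(P)\le2q-1$. So no two of these pants can be made disjoint.

Suppose $r$ increased at two successive essential edges. Between them $Z$ is constant. By Lemma 3.1 the first pair of pants lies in $Z$ and the second in $P-Z$, a contradiction. Two successive decreases are excluded in the same way. ∎

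**Proposition 4.2.** *Either $P$ and $Q$ are isotopic, or $d(P)\le2q-1$.*

*Proof.* Suppose neither holds. Then $\sigma_-<\sigma_+$ by Lemma 3.3. By Lemma 4.1, $t_-<t_+$, and for generic $s$
$$\rho(s):=r(t_-,s)=r(t_+,s)\ \text{ is even},\qquad |r(t,s)-\rho(s)|\le1\ \text{ for } t\in J.\tag{3}$$

At any height $s_0\in(\sigma_-,\sigma_+)$, at least one of the points $(t_\pm,s_0)$ is not a vertex. So $\rho$ changes by at most one as $s$ passes $s_0$. Being even, $\rho$ is constant.

Let $(t_*,\sigma_-)$, with $t_*\in J$, be a limit of low points.

**Case 1:** *$t_*$ is an endpoint of $J$.* Points just above $(t_*,\sigma_-)$ are at most two edges from a low region. So $\rho\le1$ by (2).

**Case 2:** *$t_*$ is interior to $J$.* The graphic has no horizontal tangents. So near $(t_*,\sigma_-)$, a low region or a region one edge away from it contains points of height greater than $\sigma_-$. There $r=0$ by (2), and $\rho\le1$ by (3).

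In both cases $\rho=0$, by parity. The same argument at $\sigma_+$, applied to $2p-2-r$, gives $\rho=2p-2$. This contradicts $p\ge2$. ∎

We now drop the assumption that $Q$ is a Heegaard surface.

**Theorem 4.3.** *Let $P$ and $Q$ be closed connected separating surfaces of genus at least two in an irreducible 3-manifold, each bicompressible and weakly incompressible. Then at least one of the following holds:*

- *they are well-separated;*
- *they are isotopic;*
- *$d(P)\le2\,\mathrm{genus}(Q)-1$.*

*Proof.* Suppose $d(P)\ge2\,\mathrm{genus}(Q)$, and put $N=X_-\cup Y_-$. Each component of $\partial N$ is incompressible and has smaller genus than $Q$. Use Theorem 2.2 to isotope $P$ off these components one at a time, at each step cutting $M$ along those already avoided. Such cutting preserves irreducibility and does not change $\mathcal U$ or $\mathcal V$.

If $P$ ends up outside $N$, its compressions can be made outside $N$, so the surfaces are well-separated. Otherwise apply Proposition 4.2 in $N$. ∎

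**Corollary 4.4.** *Let $P$ and $Q$ be Heegaard surfaces of genus at least two for a compact orientable 3-manifold $M$, with $P$ bicompressible. Either $d(P)\le2\,\mathrm{genus}(Q)-1$, or $Q$ is obtained from $P$ by isotopy, stabilizations and boundary stabilizations.*

*Proof.* Let $q=\mathrm{genus}(Q)$ and suppose $d(P)\ge2q$. By Proposition 2.1, $M$ is irreducible with incompressible boundary. It is not a product $F\times I$, since bicompressible splittings of a product have distance at most two by their classification [STh]. So $M$ is not a compression body, and $Q$ is bicompressible.

By Theorem 2.2, $M$ has no closed essential surface of genus less than $q$. According to [ST, Lemma 4.6], $Q$ is then weakly incompressible, stabilized or boundary stabilized. In the first case Proposition 4.2 applies. In the others, $Q$ is a stabilization or boundary stabilization of some $Q'$ with $2\,\mathrm{genus}(Q')<d(P)$. By [ST, Corollary 4.7], which is the present statement with the bound $2\,\mathrm{genus}(Q')$, the surface $Q'$ comes from $P$ in the required way. ∎

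## 5 Woven knots and their two bridge spheres

Fix $p,q\ge2$.

**The diagram.** Let $\phi$ and $\psi$ be the Chebyshev polynomials of degrees $2q+1$ and $2p+1$. Denote their critical points by $t_1<\dots<t_{2q}$ and $s_1<\dots<s_{2p}$. In the square $[-1,1]^2$, consider the arcs
$$\alpha=\{s=\phi(t)\},\qquad\beta=\{t=\psi(s)\},$$
both running from $(-1,-1)$ to $(1,1)$. The arc $\alpha$ consists of monotone strands $\alpha_1,\dots,\alpha_{2q+1}$, going alternately up and down the square. The arc $\beta$ consists of strands $\beta_1,\dots,\beta_{2p+1}$, going alternately right and left. Each $\alpha_i$ meets each $\beta_j$, and a degree count shows that it does so exactly once.

When $i\equiv j\pmod2$, the slopes of $\alpha_i$ and $\beta_j$ have the same sign. For each such pair with $2\le i\le2q$ and $2\le j\le2p$, perturb the strands near their crossing so that they cross three times and remain strictly monotone. Mark one point in each of the two new bigons. Also mark the points
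$$(t_i,s_{2p})\ (i\text{ odd}),\quad(t_i,s_1)\ (i\text{ even}),\quad(t_{2q},s_j)\ (j\text{ odd}),\quad(t_1,s_j)\ (j\text{ even}).$$

**The manifold.** Write
$$S^3=\{(t,s,\zeta)\in\mathbb R^2\times\mathbb C:\ t^2+s^2+|\zeta|^2=4\}.$$
The fiber over each point of the square is a circle. Lift $\alpha$ with $\zeta$ negative real and $\beta$ with $\zeta$ positive real, and join the lifts by half-fibers over $\pm(1,1)$. This gives a knot $K_0$. For values in $(-1,1)$, the level spheres of $t$ are $(p+1)$-bridge spheres for $K_0$, and those of $s$ are $(q+1)$-bridge spheres.

The fiber over a marked point $z$ misses $K_0$. It is the transverse intersection of a sphere from each family, so the two families give it the same framing. Do $1/n_z$ surgery on it in this framing, where $n_z$ is even and nonzero. We impose one condition on signs:

(S) *Apart from points in bigons on strands $\alpha_i$ with $i$ odd, $n_z$ has one sign when $z$ is below $\alpha$ and the opposite sign when $z$ is above $\alpha$.*

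For either family of spheres, these surgeries amount to cutting along levels and regluing by powers of Dehn twists. The result is therefore a knot $K\subset S^3$ that still has both bridge spheres. Let $M$ be its double branched cover. The bridge spheres lift to Heegaard splittings
$$M=A\cup_PB=X\cup_QY$$
of genus $p$ and $q$, with $A$ on the side of smaller $t$.

**Symmetries.** The recipe is preserved by $(t,s)\mapsto(-t,-s)$, which exchanges $A$ and $B$. It is also preserved by exchanging $(t,\alpha,q)$ with $(s,\beta,p)$, which exchanges $P$ and $Q$. For (S), note that a point subject to that condition lies below $\alpha$ exactly when it lies to the right of $\beta$. So it suffices to study $P$, from the side of $A$.

**The twisting curves.** A $t$-level sphere meets $K_0$ in a point $w_0$ over $\alpha$ and points $w_j$ over $\beta_j$. They lie in the cyclic order $w_0,\dots,w_{2p+1}$ on the circle where $\zeta$ is real. Identify all these spheres, preserving that circle and the points. For $2\le j\le2p$, let
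$$a_j=\text{the round curve about }w_1,\dots,w_j,\qquad b_j=\text{the round curve about }w_0,\dots,w_{j-1}.$$
Then $a_k$ crosses $b_j$ exactly when $k\ge j$.

The fiber over a point between $\beta_j$ and $\beta_{j+1}$ is $a_j$ if the point is below $\alpha$, and $b_{j+1}$ if it is above. In order of increasing $t$, the twisting curves are therefore as follows.

| Position | Curves |
|---|---|
| level $t_1$ | $a_2,a_4,\dots,a_{2p}$ |
| along $\alpha_i$, $i$ even | $b_{2p},a_{2p},b_{2p-2},a_{2p-2},\dots,b_2,a_2$ |
| level $t_i$, $i$ even, $i<2q$ | $b_2$ |
| along $\alpha_i$, $i$ odd, $1<i<2q$ | $a_3,b_3,a_5,b_5,\dots,a_{2p-1},b_{2p-1}$ |
| level $t_i$, $i$ odd, $i>1$ | $a_{2p}$ |
| level $t_{2q}$ | $b_2,b_4,\dots,b_{2p}$ |

Here the curves along $\alpha_i$ come between levels $t_{i-1}$ and $t_i$.

Let $e_1,\dots,e_{m-1}$ be the curves strictly between $t_1$ and $t_{2q}$, in order. Put $e_0=a_{2p}$, at level $t_1$, and $e_m=b_2$, at level $t_{2q}$. Let $k_i$ be the index of the term at level $t_i$. A tilde denotes full preimage in the double branched cover of the level sphere. Each $\tilde e_{k_i}$ is a pair of parallel curves.

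**Lemma 5.1.**

1. *Every component of $\tilde e_k$ crosses every component of $\tilde e_{k+1}$.*
2. *For $2\le i\le2q$, every essential curve in the cover crosses some $\tilde e_k$ with $k_{i-1}\le k\le k_i$.*

*Proof.* By the table, consecutive terms are $a_l$ and $b_j$, in some order, with $l\ge j$. Any such pair cuts the sphere into four bigons, each containing branch points. The preimage of each bigon is connected and has four corners, so the lifted curves are in minimal position. The bigon containing only $w_0$ lifts to a square whose opposite sides are exchanged by the covering involution. Each component of $\tilde a_l$ meets each component of $\tilde b_j$ at a corner of this square. This proves (1).

For (2), first work in the punctured sphere. The curves $a_j$ and $b_j$ fill a four-holed sphere whose non-peripheral boundary curves are $a_{j-1}$ (if $j>2$) and $b_{j+1}$ (if $j<2p$). A curve missing $a_j$ and $b_j$ therefore misses these too.

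The given terms include $b_2$ and $a_{2p}$, together with $a_j$ and $b_j$ for all $j$ of one parity. So a curve missing them misses every $a_j$ and every $b_j$. The $a_j$ form a pants decomposition and $a_j$ crosses $b_j$, so no essential curve does this. The given terms thus cut the sphere into disks with at most one branch point each. Their lifts are pairwise in minimal position and cut the cover into disks. ∎

**Lemma 5.2.** *The lifts of $b_2$ at level $t_2$ cross every meridian of $A$.*

This is a computation in a free group, given in the appendix. It is the only place where (S) is used.

## 6 How twisting forces distance

View $P$ at a level just above $t_1$. For $0<k<m$, let $n_k$ be the exponent of the twist along $e_k$, and let $\tau_k$ be the lift of that twist supported near $\tilde e_k$. It twists $n_k/2$ times along $\tilde e_k$ if that curve is connected, and $n_k$ times along each component otherwise. Carried down to $P$, the multicurve $\tilde e_k$ becomes
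$$\gamma_k=\tau_1\cdots\tau_{k-1}(\tilde e_k),\qquad\gamma_0=\tilde e_0.$$

Both parts of Lemma 5.1 hold for the $\gamma_k$. Part (1) holds because $\tau_k$ fixes $\tilde e_k$. For part (2), suppose $v$ misses $\gamma_k,\dots,\gamma_l$. Then $(\tau_1\cdots\tau_{k-1})^{-1}v$ misses $\tilde e_k$ and so is fixed by $\tau_k$. Hence it misses $\tilde e_{k+1}$, and by induction all of $\tilde e_k,\dots,\tilde e_l$.

The triple $(\gamma_{k-1},\gamma_k,\gamma_{k+1})$ is homeomorphic to $(\tilde e_{k-1},\tilde e_k,\tau_k\tilde e_{k+1})$. By Proposition 2.3(2), there is $\kappa'$ depending only on $p$ such that
$$d_c(\gamma_{k-1},\gamma_{k+1})\ge|n_k|/2-\kappa'\quad\text{for each component }c\text{ of }\gamma_k.\tag{4}$$
From now on, take all $|n_z|$ so large that the right side exceeds $7\kappa$, and so that the same is true for $Q$.

**Lemma 6.1.** *Let $0<k<l\le m$. Suppose $v$ crosses a component $c$ of $\gamma_k$ and $d_c(v,\gamma_{k-1})\le4\kappa$. Then $v$ crosses every component $c'$ of $\gamma_l$, and $d_{c'}(v,\gamma_{l-1})\le2\kappa$. The same holds with the order of the sequence reversed.*

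*Proof.* By induction we may take $l=k+1$. The triangle inequality gives
$$d_c(v,c')>7\kappa-4\kappa-\kappa>\kappa.$$
By Proposition 2.3(1), $v$ crosses $c'$. By Proposition 2.3(3), $d_{c'}(v,c)\le\kappa$. Hence $d_{c'}(v,\gamma_k)\le2\kappa$. ∎

For $2\le i\le2q-1$, let $c_i$ be either of the parallel components of $\gamma_{k_i}$. Say that a curve $v$ crossing $c_i$ is

- *early at $i$* if $d_{c_i}(v,\gamma_{k_i-1})\le3\kappa$;
- *late at $i$* if $d_{c_i}(v,\gamma_{k_i+1})\le3\kappa$.

**Lemma 6.2.** *Every meridian of $A$ is early at $2$, and every meridian of $B$ is late at $2q-1$.*

*Proof.* Before any twisting, the lower bridges join $w_{2j}$ to $w_{2j+1}$, with shadows on the real circle. The curve $a_3$ bounds a disk meeting these bridges once, so $u=\tilde a_3$ is a meridian. It remains one after the twists at level $t_1$, which miss it.

Let $e_k$ be the first occurrence of $b_2$, so that $k=k_2-2$. The curve $a_3$ misses $e_0,\dots,e_{k-1}$ and crosses $e_k$. Thus $u$ misses $\gamma_{k-1}$ and crosses $\gamma_k$. Lemma 6.1 gives $d_{c_2}(u,\gamma_{k_2-1})\le2\kappa$. By Lemma 5.2 and Proposition 2.3(4), every meridian of $A$ is early at $2$. The statement for $B$ is symmetric. ∎

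**Lemma 6.3.** *Let $3\le i\le2q-1$. If $v$ is early at $i-1$, then every essential curve $v'$ disjoint from $v$ is early at $i$.*

*Proof.* By Lemma 5.1(2), $v'$ crosses a component $c$ of some $\gamma_k$ with $k_{i-1}\le k\le k_i$.

If $k=k_{i-1}$, then $d_c(v',\gamma_{k-1})\le4\kappa$, and Lemma 6.1 applied to $v'$ gives the result. Otherwise, Lemma 6.1 applied to $v$ gives $d_c(v',\gamma_{k-1})\le3\kappa$. If $k=k_i$ we are done. If not, apply Lemma 6.1 to $v'$. ∎

**Theorem 6.4.** *For all $p,q\ge2$ there is a closed hyperbolic 3-manifold with Heegaard surfaces $P$ of genus $p$ and $Q$ of genus $q$, not related by any homeomorphism of the manifold, such that $d(P)=2q-1$ and $d(Q)=2p-1$.*

*Proof.* Take $M$, $P$ and $Q$ as above. Suppose $v_0,\dots,v_{2q-2}$ is a path from $\mathcal U$ to $\mathcal V$, with repetitions allowed. By Lemmas 6.2 and 6.3, $v_j$ is early at $j+2$ for $j\le2q-3$. So $v_{2q-3}$ is early at $2q-1$, while the disjoint curve $v_{2q-2}$ is late there. For $k=k_{2q-1}$ this gives
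$$d_{c_{2q-1}}(\gamma_{k-1},\gamma_{k+1})\le3\kappa+\kappa+3\kappa,$$
contrary to our choice of exponents. Hence $d(P)\ge2q-1$, and by symmetry $d(Q)\ge2p-1$.

If $p\ne q$, no homeomorphism takes $P$ to $Q$. If $p=q$, fix all coefficients except $n=n_{(t_2,s_1)}$, and let $|n|$ grow. We compare the two surfaces.

For $P$, this is the twist along $c_2$. Each meridian $u$ of $A$ is early at $2$. Each meridian $v$ of $B$ is late at $2$, by Lemma 6.2 and the reversed Lemma 6.1. By (4),
$$d_{c_2}(u,v)\ge|n|/2-\kappa'-6\kappa.$$
So the least intersection number between meridians on opposite sides of $P$ tends to infinity with $|n|$.

For $Q$, this twist occurs at the first level $s_1$. View $Q$ just above that level. The counterpart of $\tilde a_3$ is a meridian on the lower side for every $n$, and the meridians on the upper side do not depend on $n$. So the least intersection number for $Q$ stays bounded. For large $|n|$, no homeomorphism takes $P$ to $Q$.

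Proposition 4.2, applied in both orders, now gives $d(P)=2q-1$ and $d(Q)=2p-1$. Since $d(P)\ge3$, the manifold is hyperbolic by [He] and geometrization. ∎

## 7 Appendix: A curve that crosses every meridian

*Proof of Lemma 5.2.* The orbifold group of the lower trivial tangle is
$$G=\langle g_0,\dots,g_p\mid g_0^2,\dots,g_p^2\rangle.$$
Its index two subgroup $\pi_1(A)$ is free on the elements $g_0g_k$, $1\le k\le p$.

At each level, let $\mu_j\in G$ be the image of the standard loop about $w_j$. We record the $\mu_j$ up to simultaneous conjugation. Below all the twists, $\mu_{2k}=\mu_{2k+1}=g_k$. Passing the $n$th power of the twist about $w_i,\dots,w_j$ conjugates $\mu_i,\dots,\mu_j$ by $(\mu_i\cdots\mu_j)^n$. Equivalently, it conjugates the remaining entries by the inverse.

The twist along $a_{2k}$ at level $t_1$ commutes with those along $a_j$ and $b_j$ for $j>2k$. So the twists below level $t_2$ can be grouped into stages $k=p,p-1,\dots,1$, where stage $k$ consists of twists along $a_{2k},b_{2k},a_{2k}$.

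During stage $k$, normalize so that $\mu_1,\dots,\mu_{2k-1}$ keep their initial values. Their product is $g_0$, so $a_{2k}$ and $b_{2k}$ represent
$$\xi=g_0\mu_{2k},\qquad\eta=\mu_0g_0.$$
The $\mu_j$ are involutions, so conjugation by $g_0$ inverts both $\xi$ and $\eta$. The twists act as follows.

- The $n$th power along $a_{2k}$ fixes $\xi$ and sends $\mu_0$ to $\xi^{-n}\mu_0\xi^n$. It thus sends $\eta$ to $\xi^{-n}\eta\,\xi^{-n}$.
- The $n$th power along $b_{2k}$ fixes $\eta$ and sends $\mu_{2k}$ to $\eta^{-n}\mu_{2k}\eta^n$. It thus sends $\xi$ to $\eta^n\xi\,\eta^n$.

By (S), the exponents along the $b$'s have a common sign $\epsilon$, and those along the $a$'s have sign $-\epsilon$. After replacing $\xi$ by $\xi^\epsilon$, the two moves are
$$\eta\mapsto\xi^{|n|}\eta\,\xi^{|n|},\qquad\xi\mapsto\eta^{|n|}\xi\,\eta^{|n|},\qquad|n|\ge2.$$

Put $x_k=(g_0g_k)^\epsilon$. Let $y_k$ be the value of $\eta$ after stage $k$, and let $y_{p+1}=1$. Stage $k$ begins with $(\xi,\eta)=(x_k,y_{k+1})$. Hence $y_k$ is a positive word in $x_k$ and $y_{k+1}$ that begins and ends with $x_k$ and contains $x_k^2\,y_{k+1}\,x_k^2$.

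A lift of $b_2$ at level $t_2$ represents $y_1$, up to conjugation in $G$. By induction, $y_1$ is a positive word in $x_1,\dots,x_p$ that contains every $x_k^2$, and contains $x_kx_{k+1}$ and $x_{k+1}x_k$ for every $k<p$. Its Whitehead graph therefore contains the edges
$$\{x_k,x_k^{-1}\},\qquad\{x_k,x_{k+1}^{-1}\},\qquad\{x_{k+1},x_k^{-1}\}.$$
These form a ladder with $p\ge2$ rungs through all the vertices. So the graph is connected and has no cut vertex.

Whitehead's lemma [St] says that a cyclically reduced word conjugate into a proper free factor has a Whitehead graph that is disconnected or has a cut vertex. Thus $y_1$ lies in no proper free factor of $\pi_1(A)$. A curve that missed a meridian would lie in one. ∎
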